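\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tail}{\operatorname{tail}}

\begin{document}

\title{A log-Sobolev inequality and a fast algorithm for sampling
directed graphs with given degrees and forbidden arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Digraphs with given degrees which avoid a set of forbidden arcs correspond
to orientations of a graph with given in-degrees. We show that, for any graph
with $n$ vertices and $m$ edges, such orientations can be sampled almost
uniformly in time $mn\,(\log n)^{O(1)}$ whenever the degrees are stable in
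the sense of Jerrum and Sinclair. The stability ratio enters the running time
only through its logarithm. The result covers P-stable directed and bipartite
degree sequences, and the Eulerian orientations of every Eulerian graph.
We analyse a Markov chain which reverses one edge at a time, under arbitrary
log-concave vertex weights. We prove a log-Sobolev inequality for this chain
with an explicit constant that does not depend on the graph. The proof applies
an exact Bochner identity to an extremal function and uses induction on the
number of edges.
\end{abstract}

\section{Introduction}\label{s:intro}

Random digraphs with given degrees are a standard null model for directed
networks. In many applications certain arcs are ruled out in advance, and the
sample must avoid them. We consider this sampling problem with an arbitrary
set of forbidden arcs.

It is convenient to work with orientations. Let $\Gamma=(V,E)$ be a simple
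graph with $n$ vertices, $m$ edges and no isolated vertex. An
\emph{orientation} $x$ selects one end $x(e)$ of each edge $e$ as its
\emph{head}. The other end is its \emph{tail}. Let $d_v(x)$ be the number of
edges with head $v$. Given a target vector $b\in\mathbb{Z}^V$ with sum $m$, put
\[
 \Omega_k=\Bigl\{x:\ \sum_{v\in V}(d_v(x)-b_v)_+=k\Bigr\},
\]
where $a_+=\max\{a,0\}$. We assume that $\Omega=\Omega_0$ is nonempty, and we
wish to sample from it uniformly. The \emph{stability ratio} of the instance is
\[ S=|\Omega_1|/|\Omega|. \]
A polynomial bound on $S$ is the analogue, in this setting, of the
\emph{P-stability} condition of Jerrum and Sinclair~\cite{JS}.

To encode digraphs, take two vertices $u^+,u^-$ for each vertex $u$, and an
edge $u^+v^-$ for each permitted arc $(u,v)$. Declare the arc present when this
edge has head $u^+$. Prescribing the in-degrees and out-degrees of the digraph
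then amounts to prescribing $b$. The same encoding handles $0$-$1$ matrices
with given margins and structural zeros. Tournaments with given scores and
Eulerian orientations are special cases as they stand.

Most work on these problems concerns the \emph{switch chain}, following Kannan,
Tetali and Vempala~\cite{KTV}. Greenhill~\cite{Gr} bounded its mixing time on
$d$-regular digraphs by $O(d^{26}n^{10}\log n)$. Erd\H{o}s et
al.~\cite{EGMMSS} proved rapid mixing for all P-stable families, with an
exponent that grows with the degree of the stability polynomial. Recently Fu,
Qin and Wang~\cite{FQW} proved rapid mixing for all bipartite degree sequences,
and OpenAI~\cite{OAI} obtained the bound $2n^8$ for all undirected ones. Much
sharper bounds are known for small degrees~\cite{Ro,TY}. None of these results
allows arbitrary forbidden arcs, in whose presence switches need not connect
the state space.

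For a general graph $\Gamma$ the usual approach is a reduction to perfect
matchings~\cite{JSV,MW}, which produces a matrix of order $\Theta(m)$. The
recent algorithm of Chen, Guo, Vigoda and Yang~\cite{CGVY} approximates its
permanent in time $\widetilde O(m^3)$, where $\widetilde O$ hides powers of
$\log n$. For dense instances this is $\widetilde O(n^6)$. Our main result is
the following. Arithmetic operations, exponentials, logarithms and uniform
random reals are counted at unit cost.

\begin{theorem}\label{main}
There is an algorithm which takes as input $\Gamma$, $b$, a number
$\bar S\geq\max\{S,1\}$ and $\varepsilon\in(0,\frac12)$, and whose output is
within total variation distance $\varepsilon$ of the uniform distribution on
$\Omega$. Its running time is
\[
 O\bigl(mn\,\log^2(n\bar S)\,\log^5(n/\varepsilon)\bigr).
\]
\end{theorem}

No preprocessing or initial element of $\Omega$ is required. Nothing is assumed
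about the density, regularity or expansion of $\Gamma$. Thus every stable
family of digraphs, with or without forbidden arcs, can be sampled in time
$\widetilde O(n^3)$, whatever the degree of the stability polynomial. The
Eulerian orientations of any Eulerian graph can be sampled in time
$\widetilde O(mn)$.

The proof has two ingredients. First we replace the degree constraints by
log-concave vertex weights, and study a chain which reverses single edges.
Theorem~\ref{lsi} gives a log-Sobolev inequality for this chain on every graph.
Its constant is explicit enough to be used when the weights are polynomially
large, as they must be if the constraints are to hold exactly. Then we show how
the chain can find suitable weights for itself.

The limits of the result should be stated. It gives no new bound for the switch
chain, and it does not treat undirected non-bipartite degree sequences. It also
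falls short of $\widetilde O(mn)$ for unstable instances. Every element of
$\Omega_1$ arises from an element of $\Omega$ by reversing a path, so
$\log S=O(n\log n)$, and in the worst case the theorem gives only
$\widetilde O(mn^3)$.

The paper is organised as follows. Markov chain notation is collected in the
next subsection. In Section~\ref{s:chain} we define the chain, state the
log-Sobolev inequality and outline the rest of the argument. The inequality is
proved in Section~\ref{s:lsi}. The algorithm is defined in
Section~\ref{s:weights} and analysed in Section~\ref{s:analysis}.
Section~\ref{s:examples} works out two examples.

Several ideas come from earlier work. Expanding the square of a generator is
the Bochner method of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. Such
expansions were used recently in~\cite{FQW,GJMPPS,OAI}. The use of extremal
functions goes back to Rothaus~\cite{Rot}, and Salez and Youssef~\cite{SY}
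combined it with discrete curvature. Lemma~\ref{coupling} is the recursive
coupling of Chen and Gu~\cite{CG}, restated for orientations. Learning weights
for defects from the chain itself is due to Jerrum, Sinclair and
Vigoda~\cite{JSV}.

The closest results to Theorem~\ref{lsi} that we know of are all recent. Chen,
Chen and Zhang~\cite{CCZ} proved degree-free spectral independence for
log-concave Holant measures. Miao and Yin~\cite{MY} proved near-linear mixing
for matchings at fixed activity. Chen and Liu~\cite[Lemma~5.5]{CL} proved a
Poincar\'e inequality with constant $1$ for penalised pairs of matroid bases.

\subsection{Markov chain definitions}\label{s:defs}

Let $\mu$ be a positive measure on a finite set, with total mass $W$, and let
$\pi=\mu/W$. Consider an irreducible continuous-time chain $(X_s)$ with
generator $-H$, reversible with respect to $\mu$. For real functions $f,g$ and
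$h\geq0$, define
\begin{gather*}
 \D(f,g)=\sum_x\mu(x)f(x)Hg(x),\qquad
 \Var_\mu(f)=\sum_x\mu(x)(f(x)-\E_\pi f)^2,\\
 \Ent_\mu(h)=\sum_x\mu(x)h(x)\log\frac{h(x)}{\E_\pi h}.
\end{gather*}
These three quantities are not normalised. We write $\D(f)=\D(f,f)$. Jensen's
inequality gives, for every positive function $M$,
\begin{equation}\label{entropy}
 \sum_x\mu(x)h(x)\log M(x)\leq
 \Ent_\mu(h)+\log(\E_\pi M)\sum_x\mu(x)h(x).
\end{equation}

\begin{lemma}\label{standard}
\emph{(i)} Suppose that $\Ent_\mu(f^2)\leq A\,\D(f)$ for all $f$. Then, from
any initial state, the squared total variation distance between the law of
$X_s$ and $\pi$ is at most $\frac12e^{-4s/A}\log(1/\min_x\pi(x))$.

\emph{(ii)} Suppose that $\Cov_\pi(f,g)^2\leq\D(f)/W$ for all $f$. Then, for
the stationary chain, $T^{-1}\int_0^Tg(X_s)\,ds$ has variance at most $2/T$.
\end{lemma}

\begin{proof}
Part (i) is the standard entropy decay estimate~\cite{DSC} together with
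Pinsker's inequality. For (ii), we may assume that $\E_\pi g=0$. The variance is
\[
 \frac{2}{T^2}\int_0^T(T-s)\langle g,e^{-sH}g\rangle_\pi\,ds
 \leq\frac2T\,\langle g,H^{-1}g\rangle_\pi,
\]
and the hypothesis with $f=H^{-1}g$ shows that
$\langle g,H^{-1}g\rangle_\pi\leq1$.
\end{proof}

\section{The reversal chain}\label{s:chain}

A \emph{weight system} $w$ consists of functions $w_v:\mathbb{Z}\to(0,\infty)$,
for $v\in V$, such that each ratio
\[ \rho_v(k)=w_v(k+1)/w_v(k) \]
is nonincreasing in $k$. It defines a measure on all $2^m$ orientations by
\[ \mu(x)=\prod_{v\in V}w_v(d_v(x)). \]
We write $W(w)$ for its total mass and $\pi_w$ for its normalisation, and we
abbreviate $\rho_v(d_v(x))$ to $\rho_v(x)$. In this section and the next, and in
Lemma~\ref{coupling}, isolated vertices are allowed.

Positive numbers $(\gamma_e)_{e\in E}$ are \emph{admissible} if
\begin{equation}\label{admissible}
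 \gamma_e\,\bigl(\rho_u(k)+\rho_v(\ell)\bigr)\geq1
 \quad\text{for all $e=uv\in E$ and all $k,\ell\in\mathbb{Z}$}.
\end{equation}
Let $x^e$ be $x$ with the edge $e$ reversed. The \emph{reversal chain} jumps
from $x$ to $x^e$ at rate $\gamma_e\,\rho_{\tail(e)}(x)$, where $\tail(e)$ is the
tail of $e$ in $x$.

Let $w^{+v}$ be obtained from $w$ by replacing $w_v(k)$ with $w_v(k+1)$. For
$e=uv$, let $\mu^e$ be the measure on orientations of $\Gamma-e$ given by
$(w^{+u})^{+v}$. In other words, $\mu^e$ counts $e$ towards the degrees of both
its ends. If $y$ is the restriction of $x$ to $\Gamma-e$, then
\begin{equation}\label{both}
 \mu(x)\,\rho_{\tail(e)}(x)=\mu^e(y).
\end{equation}
The right side is the same for $x$ and $x^e$, so the chain is reversible with
respect to $\mu$. It is clearly irreducible. Let $\nabla_ef(y)$ be the
difference between the values of $f$ at the two extensions of $y$, taken in a
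fixed order. Then
\begin{equation}\label{dirichlet}
 \D(f,g)=\sum_{e\in E}\gamma_e\sum_y\mu^e(y)\,\nabla_ef(y)\,\nabla_eg(y).
\end{equation}

\begin{theorem}\label{lsi}
For every graph, every weight system and all admissible $(\gamma_e)$, the
following hold for all functions $f$.
\begin{enumerate}
\item[\emph{(i)}] $\Var_\mu(f)\leq\D(f)$.
\item[\emph{(ii)}] If $K^{-1}\leq\rho_v(k)\leq K$ for all $v$ and $k$, then
\[ \Ent_\mu(f^2)\leq A\,\D(f),\qquad\text{where } A=2+\log(2K^2). \]
\end{enumerate}
\end{theorem}

In case (ii) a reversal changes $\mu$ by a factor of at most $K^2$, so
$\pi(x)\geq(2K^2)^{-m}$ for all $x$. By Lemma~\ref{standard}, the chain is
within distance $\varepsilon$ of $\pi$ at time
\begin{equation}\label{mixing}
 \tfrac14A\log(mA/\varepsilon^2),
\end{equation}
from any initial state. For bounded $K$ we may take $\gamma_e=K/2$, and then the
chain mixes in $O(m\log m)$ reversals on every graph.

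Before the proof we record a consequence which holds for all degree
prescriptions, stable or not. One step of the \emph{loop chain} on $\Omega$ is
performed as follows. Reverse a uniformly random edge. Then, as long as some
vertex $v$ has $d_v<b_v$, reverse a uniformly random edge with tail $v$. This is
a version of the long loop algorithm for ice models~\cite{BN}.

\begin{corollary}\label{loop}
For all $\Gamma$ and $b$ with $|\Omega|\geq2$, the second-largest eigenvalue of
the loop chain satisfies $(1-\lambda_1)^{-1}\leq m/2$.
\end{corollary}

\begin{proof}
Let $\one_v$ be the unit vector at $v$. Form a graph $\mathcal{G}$ on the set of
orientations by joining $x$ to $x^e$ whenever $d(x)+\one_{\tail(e)}\geq b$. The
loop chain is simple random walk on $\mathcal{G}$, observed at its visits to
$\Omega$. Every element of $\Omega$ has degree $m$ in $\mathcal{G}$, so the
transition matrix $P$ of the loop chain is symmetric.

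Let $f$ be a function on $\Omega$ with sum zero. Extend it harmonically on the
components of $\mathcal{G}$ which meet $\Omega$, and by zero elsewhere. Apply
Theorem~\ref{lsi}(i) with $w_v(k)=\theta^{(k-b_v)_+}$ and
$\gamma_e=1/(2\theta)$, and let $\theta\to0$. The coefficient
$\gamma_e\mu^e(y)$ in (\ref{dirichlet}) tends to $\frac12$ for edges of
$\mathcal{G}$, and to $0$ otherwise. Hence
\[
 \sum_{x\in\Omega}f(x)^2\leq\frac12\sum_{xx'\in E(\mathcal{G})}(f(x)-f(x'))^2
 =\frac m2\sum_{x\in\Omega}f(x)\,(f-Pf)(x).\qedhere
\]
\end{proof}

A single step of the loop chain may involve very many reversals, so
Corollary~\ref{loop} does not by itself bound a running time. The proof of
Theorem~\ref{main} proceeds instead as follows.
\begin{itemize}
\item We use weights $\exp(\alpha_vz_v-\beta_v|z_v|)$, where $z=d(x)-b$. They
equal $1$ on $\Omega$, so it suffices to arrange that $\pi(\Omega)\geq\frac12$.
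\item The quantity $p_v=\E_\pi\rho_v$ shows whether $\alpha_v$ is well chosen.
If $\alpha_v$ is close to $\log p_v$, then $z_v\neq0$ has probability
$O(e^{-\beta_v})$ (Corollary~\ref{sensitivity}).
\item A run of the stationary chain for constant time estimates each $p_v$
within a constant factor (Lemma~\ref{covariance}). We move each $\alpha_v$
towards $\log p_v$, and gradually increase the $\beta_v$.
\item Large jump rates occur only at vertices with $z_v<0$. These become rarer
as the rates grow, which keeps the total rate at $\widetilde O(mn)$
(Lemma~\ref{cost}).
\end{itemize}

\section{Bounding the log-Sobolev constant}\label{s:lsi}

Let $\D^e$ be the Dirichlet form of the reversal chain for $\mu^e$ on
$\Gamma-e$, with the same numbers $\gamma_{e'}$. Shifting the argument of a
weight function preserves (\ref{admissible}) and the bounds on $\rho_v$. So this
smaller chain again satisfies the hypotheses of Theorem~\ref{lsi}.

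\begin{lemma}\label{bochner}
For every function $f$,
\[
 \sum_x\mu(x)\,(Hf(x))^2\ \geq\ \D(f)+\sum_{e\in E}\gamma_e\,\D^e(\nabla_ef).
\]
\end{lemma}

\begin{proof}
Fix $x$, and write $a_e=\gamma_e(f(x)-f(x^e))$, $\rho_v=\rho_v(d_v(x))$ and
$\rho_v'=\rho_v(d_v(x)+1)$. For edges $e,e'$, not necessarily distinct, with
tails $v,v'$, put
\[
 r_{ee'}=\begin{cases}\rho_v\rho_{v'}&\text{if }v\neq v',\\
                      \rho_v\rho'_v&\text{if }v=v'.\end{cases}
\]
Since $Hf(x)=\sum_e\rho_{\tail(e)}a_e$, we have the identity
\begin{equation}\label{square}
 (Hf(x))^2=\sum_{e,e'}r_{ee'}a_ea_{e'}
 +\sum_v\rho_v(\rho_v-\rho_v')\Bigl(\sum_{e:\,\tail(e)=v}a_e\Bigr)^2 .
\end{equation}
The last sum is nonnegative, as $\rho_v\geq\rho'_v$. We multiply the remaining
terms by $\mu(x)$ and sum over $x$.

Suppose that $e\neq e'$. Then $\mu(x)r_{ee'}$ is the weight obtained by counting
both $e$ and $e'$ at both their ends. This is $(\mu^e)^{e'}(y)$, where $y$ is the
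restriction of $x$ to $\Gamma-e-e'$. It is the same for all four extensions $x$
of $y$. Summing over these extensions gives
\[
 \sum_x(f(x)-f(x^e))(f(x)-f(x^{e'}))=(\nabla_{e'}\nabla_ef(y))^2 .
\]
By (\ref{dirichlet}), the ordered pairs of distinct edges therefore contribute
exactly $\sum_e\gamma_e\D^e(\nabla_ef)$.

By (\ref{both}), the terms with $e=e'=uv$ contribute
\[
 \gamma_e^2\sum_y\mu^e(y)\,\bigl(\rho_u(d_u(y)+1)+\rho_v(d_v(y)+1)\bigr)\,
 (\nabla_ef(y))^2 .
\]
By (\ref{admissible}), the sum of these expressions over $e$ is at least
$\D(f)$.
\end{proof}

It is essential below that $\D^e(\nabla_ef)$ appears with the full coefficient
$\gamma_e$. This allows the induction to close with no loss in the constant.

\begin{proof}[Proof of Theorem~\ref{lsi}]
Applied to an eigenfunction of $H$, Lemma~\ref{bochner} shows that every nonzero
eigenvalue is at least $1$. This proves (i).

We prove (ii) by induction on the number of edges, for all weight systems
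simultaneously. With no edges there is a single state, and nothing to prove.
Suppose that (ii) holds for graphs with fewer edges than $\Gamma$, but fails for
$\Gamma$. By compactness, some $f$ maximises
\[
 \Phi=\frac{\Ent_\mu(f^2)-A\,\D(f)}{W}\qquad\text{subject to}\quad\E_\pi f^2=1.
\]
Then $\Phi>0$, so $f$ is not constant and $\D(f)>0$. Since $\D(|f|)\leq\D(f)$, we
may choose $f\geq0$.

In fact $f>0$. Otherwise there is a state $x$ with $f(x)=0$ and $Hf(x)<0$.
Raising $f(x)$ to a small $\xi>0$ decreases $\D(f)$ by an amount of order $\xi$.
It changes $\Ent_\mu(f^2)$ and $\E_\pi f^2$ by only $O(\xi^2\log(1/\xi))$. After
rescaling, this contradicts maximality.

The Lagrange condition now says that $f\log f^2-A\,Hf$ is a constant multiple of
$f$. Multiplying by $\mu f$ and summing shows that the constant is $\Phi$.
Multiplying instead by $\mu\,Hf$ gives
\begin{equation}\label{euler}
 A\sum_x\mu(x)(Hf(x))^2=\D(f,f\log f^2)-\Phi\,\D(f).
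\end{equation}

Fix an edge $e$. Let $g=\nabla_ef$, and let $M(y)$ be the larger value of $f^2$
at the two extensions of $y$. The mean value theorem gives
\[ g\cdot\nabla_e(f\log f^2)\leq g^2\,(2+\log M). \]
By (\ref{both}), each extension $x$ of $y$ satisfies
$\mu(x)/K\leq\mu^e(y)\leq K\mu(x)$. Hence
\[
 \sum_y\mu^e(y)M(y)\leq KW,\qquad\sum_y\mu^e(y)\geq\frac{W}{2K}.
\]
So the mean of $M$ under the normalisation of $\mu^e$ is at most $2K^2$. Using
(\ref{entropy}) and then the induction hypothesis,
\begin{align*}
 \sum_y\mu^e\,g\,\nabla_e(f\log f^2)
 &\leq\bigl(2+\log(2K^2)\bigr)\sum_y\mu^eg^2+\Ent_{\mu^e}(g^2)\\
 &\leq A\sum_y\mu^eg^2+A\,\D^e(g).
\end{align*}
Multiply by $\gamma_e$, sum over $e$ and apply Lemma~\ref{bochner}. The result is
\[ \D(f,f\log f^2)\leq A\sum_x\mu(x)(Hf(x))^2 . \]
With (\ref{euler}) this gives $\Phi\,\D(f)\leq0$, a contradiction.
\end{proof}

For each vertex $v$, define
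\[ p_v=p_v(w)=\E_\pi\rho_v=W(w^{+v})/W(w). \]
The variance of $\rho_v/p_v$ can be very large. The next lemma shows that its
time averages are nevertheless well behaved.

\begin{lemma}\label{covariance}
For admissible $(\gamma_e)$, every vertex $v$ and every $f$,
\[ \Cov_\pi(f,\rho_v/p_v)^2\leq\D(f)/W. \]
\end{lemma}

\begin{proof}
Call this covariance $\Delta$. It is the difference between the means of $f$
under $\pi_{w^{+v}}$ and $\pi_w$. Attach a new vertex $o$ to $v$, with
$w_o(k)=\kappa^k$ and $\gamma_{ov}=1/\kappa$. Condition (\ref{admissible}) still
holds. The new edge has head $v$ with probability $q=p_v/(\kappa+p_v)$.

Let $F=f+\Delta/q$ when the new edge has head $v$, and $F=f$ otherwise.
Conditioning on that edge shows that the normalised variance of $F$ is at least
$q(1-q)(\Delta+\Delta/q)^2$. In the normalised Dirichlet form of $F$, the new
edge contributes $q(\Delta/q)^2$. The other edges contribute $\D(f)/W+o(1)$ as
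$\kappa\to\infty$. Theorem~\ref{lsi}(i) therefore gives
\[
 \Delta^2\,\frac{(1-q)(1+q)^2-1}{q}\leq\frac{\D(f)}{W}+o(1).
\]
The left side tends to $\Delta^2$.
\end{proof}

\section{Defining the weights}\label{s:weights}

\subsection{The effect of changing the weights}

\begin{lemma}\label{coupling}
For every weight system $w$ and vertex $v$, there is a coupling of $X\sim\pi_w$
and $X'\sim\pi_{w^{+v}}$ such that $d(X')+\one_v-d(X)=\one_U$ for some random
vertex $U$.
\end{lemma}

\begin{proof}
We follow~\cite{CG} and use induction on the number of edges. If $v$ is isolated,
take $X'=X$. Otherwise, the density of $\pi_{w^{+v}}$ with respect to $\pi_w$ is
a nonincreasing function of $d_v$, so $\E d_v(X')\leq\E d_v(X)$. Thus some edge
$e=uv$ satisfies $\Pr(X'(e)=v)\leq\Pr(X(e)=v)$. Couple the two heads of $e$ so
that $X'(e)=v$ implies $X(e)=v$.

If both heads equal $a$, the conditional laws on $\Gamma-e$ are given by
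$w^{+a}$ and $(w^{+a})^{+v}$. Otherwise $X(e)=v$ and $X'(e)=u$, and they are
given by $w^{+v}$ and $(w^{+v})^{+u}$. In both cases the induction hypothesis
completes the coupling.
\end{proof}

From now on write $z=z(x)=d(x)-b$, and let $\|z\|=\sum_v|z_v|$. So $\|z\|=2k$ on
$\Omega_k$.

\begin{corollary}\label{sensitivity}
Let $w$ be a weight system and let $v\in V$.
\begin{enumerate}
\item[\emph{(i)}] Let $\tilde w$ be a weight system whose ratios satisfy
$c_1\leq\tilde\rho_u(k)/\rho_u(k)\leq c_2$ for all $u$ and $k$. Then
$c_1\leq p_v(\tilde w)/p_v(w)\leq c_2$.
\item[\emph{(ii)}] For all $i\in\mathbb{Z}$ we have
$\E_\pi\bigl[w_v(d_v+i)/w_v(d_v)\bigr]\leq p_v^{\,i}$.
\item[\emph{(iii)}] Suppose that $\rho_v(k)=\rho^-$ for $k<b_v$ and
$\rho_v(k)=\rho^+$ for $k\geq b_v$. Then for all $i\geq1$,
\[
 \pi(z_v\geq i)\leq(\rho^+/p_v)^i,\qquad\pi(z_v\leq-i)\leq(p_v/\rho^-)^i .
\]
\end{enumerate}
\end{corollary}

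\begin{proof}
For (i), let $\Psi(d)=\sum_u\log(\tilde w_u(d_u)/w_u(d_u))$. For $0\leq s\leq1$,
the functions $w_u^{1-s}\tilde w_u^{\,s}$ form a weight system. Along this path,
the derivative of $\log p_v$ is $\E[\Psi(d(X')+\one_v)-\Psi(d(X))]$, with $X,X'$
as in Lemma~\ref{coupling}. This lies between $\log c_1$ and $\log c_2$.

For (ii), call the expectation $Q_i$. Then $Q_{i+1}/Q_i$ is the value of $p_v$
when the argument of $w_v$ is shifted by $i$. By (i), this is nonincreasing in
$i$. The claim follows, since $Q_0=1$ and $Q_1=p_v$.

For (iii), apply (ii) with $-i$ and with $i$. Restrict the expectations to the
events $z_v\geq i$ and $z_v\leq-i$, respectively.
\end{proof}

Put $\Lambda=n^2(1+\bar S)$.

\begin{lemma}\label{counts}
For all $k\geq0$ we have $|\Omega_k|\leq e\,\Lambda^k\,|\Omega|$.
\end{lemma}

\begin{proof}
For $0<\theta\leq1$ take $w_v(k)=\theta^{(k-b_v)_+}$. Then
\[
 W=\sum_k|\Omega_k|\theta^k,\qquad p_v=\pi(z_v<0)+\theta\,\pi(z_v\geq0).
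\]
By Corollary~\ref{sensitivity}(i), $p_v/\theta$ is nonincreasing in $\theta$.
Also $\sum_vp_v/\theta\to S+n$ as $\theta\to0$. Therefore
\[
 \theta\,\frac{d\log W}{d\theta}=\sum_v\E_\pi(-z_v)_+\leq n\sum_vp_v
 \leq n\theta(S+n)\leq\theta\Lambda .
\]
Integrating gives $W\leq e|\Omega|$ at $\theta=1/\Lambda$, which implies the
result.
\end{proof}

\subsection{The algorithm}

We may assume that $\bar S\leq2^m$. Let $D_v$ be the degree of $v$ in $\Gamma$,
and set
\[
 t=\lceil\log\Lambda\rceil+2,\qquad
 j^*=\lceil\log(32\sqrt{mn})\rceil,\qquad L=\log(n/\varepsilon).
\]
A \emph{setting} is a pair $(\alpha,j)$ with $\alpha\in\{-t,\ldots,t\}^V$ and
$j\in\{0,\ldots,j^*\}$. Its weights are given by
\[
 w_v(b_v+k)=\exp(\alpha_vk-\beta_v|k|),\qquad
 \beta_v=7+\bigl(j-\lceil\tfrac12\log D_v\rceil\bigr)_+ .
\]
Thus $\rho_v(x)$ equals $e^{\alpha_v+\beta_v}$ if $z_v<0$, and
$e^{\alpha_v-\beta_v}$ otherwise. We use the admissible numbers
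\[ \gamma_{uv}=\bigl(e^{\alpha_u-\beta_u}+e^{\alpha_v-\beta_v}\bigr)^{-1}. \]

Let $R=(j^*+1)(2t+1)+1$ and $\eta=\varepsilon/(7R)$. Let $r$ be the least odd
integer with $r\geq8\log(n/\eta)$. Both $\log(1/\eta)$ and $r$ are $O(L)$.
Theorem~\ref{lsi} applies to every setting with $K=e^{t+7+j^*}$, so $A=O(t)$. By
(\ref{mixing}), we can fix $\tau=O(tL)$ such that the chain is within distance
$\eta/r$ of stationarity after time $\tau$, for every setting and every initial
state.

A \emph{run} with a given setting consists of $r$ \emph{blocks}, followed by a
final stretch of duration $\tau$. In each block the chain evolves for time
$\tau$ and its state is \emph{observed}. It then evolves for a further time $64$,
during which we record the time average of each $\rho_v$. Let $\hat p_v$ be the
median of the $r$ averages for $v$. Each run starts from the state in which the
previous one ended. The algorithm, which performs $R$ runs, is shown in
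Figure~\ref{f:alg}.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
set $\alpha=0$ and start from any orientation;\\
for $j=0,1,\ldots,j^*$ do (\emph{phase} $j$)\\
\>repeat $2t+1$ times\\
\>\>perform a run with setting $(\alpha,j)$;\\
\>\>for each vertex $v$\\
\>\>\>if $\log\hat p_v>\alpha_v$ then $\alpha_v:=\min\{\alpha_v+1,\,t\}$,\\
\>\>\>otherwise $\alpha_v:=\max\{\alpha_v-1,\,-t\}$;\\
perform a final run with setting $(\alpha,j^*)$;\\
output its first observed state in $\Omega$, or fail if there is none.
\end{tabbing}
\end{minipage}}
\end{center}
\caption{The sampling algorithm}\label{f:alg}
\end{figure}

\section{Analysing the algorithm}\label{s:analysis}

We first analyse the algorithm with no limit on the number of jumps. Call a run
\emph{accurate} if $|\log\hat p_v-\log p_v|<1$ for all $v$.

\begin{lemma}\label{accurate}
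Conditional on everything before it, a run is accurate with probability at least
$1-\eta$.
\end{lemma}

\begin{proof}
Fix $v$. By Lemmas~\ref{standard}(ii) and~\ref{covariance} and Chebyshev's
inequality, a stationary time average misses the interval $[p_v/2,\,3p_v/2]$ with
probability at most $\frac18$. So each block misses it with probability at most
$\frac18+\eta/r\leq\frac14$, conditional on the earlier blocks. By the
Azuma--Hoeffding inequality, the median misses it with probability at most
$e^{-r/8}\leq\eta/n$. Now sum over $v$.
\end{proof}

For a given setting, write $\delta_v=\log p_v-\alpha_v$. Say that the setting is
\emph{$c$-balanced} if, for every vertex $v$,
\begin{equation}\label{balanced}
 (\delta_v\leq c\ \text{ or }\ \alpha_v=t)\qquad\text{and}\qquad
 (\delta_v\geq-c\ \text{ or }\ \alpha_v=-t).
\end{equation}

\begin{lemma}\label{tuning}
Consider the last run of phase $0$, or any later run. If all earlier runs were
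accurate, then its setting is $4$-balanced.
\end{lemma}

\begin{proof}
We treat the first condition in (\ref{balanced}), the second being symmetric.
Consider an update of $\alpha$ after an accurate run. By
Corollary~\ref{sensitivity}(i), it changes $\log p_v$ by at most $1$. If
$\delta_v\leq1$ before the update, then $\delta_v\leq3$ afterwards. If
$\delta_v>1$, then $\log\hat p_v>\alpha_v$. In that case either $\alpha_v$ stays
equal to $t$, or $\alpha_v$ rises by $1$ and $\delta_v$ does not increase.

So, for any $c\geq3$, the update preserves the condition at $v$. Moreover,
$\alpha_v$ rises whenever the condition fails. Since $\alpha_v$ equals $t$ after
$2t$ consecutive rises, the setting is $3$-balanced after $2t$ updates in any
phase, and remains so until $j$ changes. Increasing $j$ by $1$ changes each
$\beta_u$, and hence each $\log p_v$, by at most $1$. So the next phase starts
$4$-balanced, and stays so.
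\end{proof}

Put $h_j=8\sqrt{mn}\,e^{-j}$, and note that $h_{j^*}\leq\frac14$.

\begin{lemma}\label{defects}
If $(\alpha,j)$ is $4$-balanced, then for all $u>0$,
\[ \pi(\|z\|\geq u)\leq5\exp(h_j-u/4). \]
If also $j=j^*$, then $\pi(\Omega)\geq\frac12$.
\end{lemma}

\begin{proof}
Define
\[ J=\sum_{v:\,\alpha_v>-t}(z_v)_+\ +\sum_{v:\,\alpha_v<t}(-z_v)_+ . \]
For $0\leq s\leq1$, the measure $\mu e^{sJ}$ comes from a weight system of the
form in Corollary~\ref{sensitivity}(iii). Its ratios, and hence its values
$p_v$, are within a factor $e$ of the original ones. By (\ref{balanced}), under
this tilted law each term of $J$ belonging to $v$ is at least $i$ with
probability at most $e^{i(6-\beta_v)}$. As $\beta_v\geq7$, that term has mean at
most $e^{7-\beta_v}$. Integrating over $s$, and using
$\sum_v\sqrt{D_v}\leq\sqrt{2mn}$, gives
\begin{equation}\label{mgf}
 \log\E_\pi e^J\leq2\sum_ve^{7-\beta_v}\leq2e^{1-j}\sum_v\sqrt{D_v}\leq h_j .
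\end{equation}

Each unit of $\|z\|$ not counted by $J$ contributes $-t$ to
$\sum_v\alpha_vz_v$. Hence
\[ \mu(x)\leq\exp(2tJ-t\|z\|). \]
In particular, $\mu(x)\leq e^{-tk}$ if $x\in\Omega_k$ and $J\leq\|z\|/4$. We also
have $W\geq|\Omega|$ and $\Lambda e^{-t}\leq e^{-2}$. So (\ref{mgf}) and
Lemma~\ref{counts} give
\[
 \pi(\|z\|\geq u)\leq\pi(J\geq u/4)+\sum_{k\geq u/2}e^{1-2k}
 \leq e^{h_j-u/4}+4e^{-u}.
\]
This proves the first statement.

If $j=j^*$, then $\pi(J\geq1)\leq\E_\pi J\leq\frac14$ by (\ref{mgf}) and Jensen's
inequality. The states outside $\Omega$ with $J=0$ have total probability at most
$\sum_{k\geq1}e\Lambda^ke^{-2tk}<\frac14$. This proves the second statement.
\end{proof}

The bound (\ref{mixing}) is in continuous time, and the jump rates are large in
some states. It remains to count the jumps.

\begin{lemma}\label{cost}
There is an absolute constant $C$ such that the following holds for each run.
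With probability at least $1-4\eta$, either some earlier run was inaccurate, or
this run makes at most $Cmn\,tL^3$ jumps.
\end{lemma}

\begin{proof}
A run has duration $T=O(tL^2)$. An edge with tail $v$ is reversed at rate at most
$1$ if $z_v\geq0$, and at rate at most $e^{2\beta_v}$ otherwise. Since
$D_ve^{2\beta_v}\leq e^{14}\max\{D_v,e^{2j}\}$, the total jump rate at a state is
\begin{equation}\label{rate}
 O\bigl(m+e^{2j}\|z\|\bigr).
\end{equation}
We always have $\|z\|\leq2m$. So in phase $0$ the rate is $O(m)$, and a Poisson
tail bound suffices.

Now consider a later run. Condition on the history up to the start of the final
stretch of the previous run, and suppose that all runs so far were accurate. This
history determines the previous setting and the present setting $(\alpha,j)$. Let
$\mu'$ and $\mu$ be their measures, with normalisations $\pi'$ and $\pi$. Both
settings are $4$-balanced, by Lemma~\ref{tuning}. Because of the final stretch,
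we may assume, at a cost of $\eta$ in probability, that the present run starts
with distribution $\pi'$.

By Lemma~\ref{defects}, there is $u_0=O(h_j+L)$ such that
\[ \pi'(\|z\|>u_0)\leq\eta,\qquad\E_\pi\|z\|\leq u_0 . \]
Between the two settings, each $\alpha_v$ and each $\beta_v$ changes by at most
$1$. Hence $|\log(\mu'/\mu)|\leq2\|z\|$. If $\|z(x)\|\leq u_0$, then Jensen's
inequality gives
\begin{equation}\label{warm}
 \frac{\pi'(x)}{\pi(x)}=\frac{\mu'(x)/\mu(x)}{\E_\pi(\mu'/\mu)}\leq e^{4u_0}.
\end{equation}

Let $B=\{x:\|z(x)\|>u_1\}$, and let $q_{\max}=n^{O(1)}$ be the largest total jump
rate. By reversibility, the stationary chain enters $B$ at mean rate at most
$\pi(B)q_{\max}$. So it visits $B$ by time $T$ with probability at most
$\pi(B)(1+Tq_{\max})$. By (\ref{warm}) and Lemma~\ref{defects}, the chain started
from $\pi'$ does so with probability at most
\[ \eta+5\,(1+Tq_{\max})\exp(4u_0+h_j-u_1/4). \]
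This is at most $2\eta$ for a suitable $u_1=O(h_j+L)$.

Both $e^{2j}h_j$ and $e^{2j}$ are $O(mn)$. So outside $B$ the rate (\ref{rate})
is $O(mnL)$. The number of jumps made before visiting $B$ is therefore dominated
by a Poisson variable with mean $O(mnLT)$. This is at most $Cmn\,tL^3$ with
probability at least $1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Perform the algorithm of Figure~\ref{f:alg}, but fail if any run exceeds
$Cmn\,tL^3$ jumps. By Lemmas~\ref{accurate} and~\ref{cost}, in the unrestricted
process the probability that some run is inaccurate or exceeds this limit is at
most $5R\eta$.

Suppose that all runs before the final one are accurate. By Lemmas~\ref{tuning}
and~\ref{defects}, the final setting has $\pi(\Omega)\geq\frac12$. The $r$
observed states of the final run can be coupled with independent samples from
$\pi$, with failure probability at most $\eta$. None of these samples lies in
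$\Omega$ with probability at most $2^{-r}\leq\eta$. Otherwise the first one in
$\Omega$ is uniform, because $\mu=1$ on $\Omega$. The total error, counting
failures, is at most $5R\eta+2\eta\leq\varepsilon$.

To simulate the chain, keep for each vertex $v$ a binary tree of partial sums of
$\gamma_e$ over the edges with tail $v$. Keep one further tree for these totals,
each multiplied by $\rho_v(x)$. A jump changes the data of two vertices only. So
choosing it, performing it and updating the time averages takes $O(\log n)$
operations. Building the trees and computing the medians takes $O(m+nr)$
operations per run. There are $R=O(t\log n)$ runs, and $t=O(\log(n\bar S))$. The
total time is $O(mn\,t^2L^3\log^2n)$, which is within the stated bound.
\end{proof}

\section{Two illustrative examples}\label{s:examples}

We finish by verifying the stability hypothesis in two classical cases.

\medskip
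\noindent\emph{Regular digraphs.} Consider $d$-regular digraphs on $n$ vertices,
for any $d$, encoded as in Section~\ref{s:intro}. Let $x\in\Omega_1$. Comparing
$x$ with an element of $\Omega$ shows that $x$ has a directed path from the
vertex with $z_v=-1$ to the vertex with $z_v=1$. Reversing it gives an element of
$\Omega$. Let $v_0v_1\cdots v_\ell$ be a shortest such path.

Suppose that $v_i$ and $v_k$ both have the form $u^+$, with $k\geq i+4$. Let $U$
consist of the out-neighbours of $v_i$, together with the $(k-i-4)/2$ further
vertices $v_{i+3},v_{i+5},\ldots,v_{k-3}$. As the path is shortest, no edge is
directed from $U$ to $v_k$. All but at most one of the vertices of $U$ are
adjacent to $v_k$, and these must be out-neighbours of $v_k$. The out-degrees of
$v_i$ and $v_k$ differ by at most $2$, so $k-i\leq10$. Hence $\ell\leq12$ and
$S=O(n^{13})$.

Theorem~\ref{main} therefore samples $d$-regular digraphs in time
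$\widetilde O(n^3)$, uniformly in $d$. The crude exponent $13$ affects only the
constant factor.

\medskip
\noindent\emph{Eulerian orientations.} Let all degrees of $\Gamma$ be even, and
let $b_v=D_v/2$. Stability here is due to Mihail and Winkler~\cite{MW}, and it
also follows from Corollary~\ref{sensitivity}. Take $w_v(b_v+k)=(2n)^{-|k|}$.
Reversing every edge sends $z$ to $-z$, so the expectations in
Corollary~\ref{sensitivity}(ii) for $i=1$ and $i=-1$ are equal. Thus
$p_v\leq1/p_v$, and part (iii) gives $\pi(z_v<0)\leq1/(2n)$. It follows that
$\pi(\Omega)\geq\frac12$, so $S\leq4n^2$.

Hence Theorem~\ref{main} samples the Eulerian orientations of any such graph in
time $O(mn\log^2n\,\log^5(n/\varepsilon))$.

\begin{thebibliography}{99}

\bibitem{BN} G.~T. Barkema and M.~E.~J. Newman, Monte Carlo simulation of ice
models, \emph{Phys. Rev. E} {\bf 57} (1998).

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap
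estimates for interacting particle systems via a Bochner-type identity,
\emph{J. Funct. Anal.} {\bf 232} (2006).

\bibitem{CCZ} X. Chen, Z. Chen and X. Zhang, Degree-free spectral independence
for log-concave Holant measures, arXiv:2609.18835.

\bibitem{CGVY} X. Chen, H. Guo, E. Vigoda and X. Yang, An
$\widetilde O(n^3)$-time FPRAS for the permanent, arXiv:2609.20717.

\bibitem{CL} X. Chen and K. Liu, An FPRAS for counting common bases of two
matroids, arXiv:2610.06724.

\bibitem{CG} Z. Chen and Y. Gu, Fast sampling of $b$-matchings and $b$-edge
covers, \emph{Proc. SODA} (2024).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities
for finite Markov chains, \emph{Ann. Appl. Probab.} {\bf 6} (1996).

\bibitem{EGMMSS} P.~L. Erd\H{o}s, C. Greenhill, T.~R. Mezei, I. Mikl\'os,
D. Solt\'esz and L. Soukup, The mixing time of switch Markov chains: a unified
approach, \emph{European J. Combin.} {\bf 99} (2022).

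\bibitem{FQW} W. Fu, Q. Qin and G. Wang, Spectral gap for the binary
fixed-margin swap chain, arXiv:2606.22636.

\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and
L. Schiller, A simple proof of rapid mixing on random regular graphs beyond
uniqueness, arXiv:2606.27545.

\bibitem{Gr} C. Greenhill, A polynomial bound on the mixing time of a Markov
chain for sampling regular directed graphs, arXiv:1105.0457.

\bibitem{JS} M. Jerrum and A. Sinclair, Fast uniform generation of regular
graphs, \emph{Theoret. Comput. Sci.} {\bf 73} (1990).

\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda, A polynomial-time
approximation algorithm for the permanent of a matrix with nonnegative entries,
\emph{J. ACM} {\bf 51} (2004).

\bibitem{KTV} R. Kannan, P. Tetali and S. Vempala, Simple Markov-chain
algorithms for generating bipartite graphs and tournaments, \emph{Random
Structures Algorithms} {\bf 14} (1999).

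\bibitem{MY} T. Miao and Y. Yin, Sampling matchings in near-linear time,
arXiv:2609.21936.

\bibitem{MW} M. Mihail and P. Winkler, On the number of Eulerian orientations of
a graph, \emph{Algorithmica} {\bf 16} (1996).

\bibitem{OAI} OpenAI, Polynomial mixing of the switch chain for every graphical
degree sequence, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Ro} S.~J. Robertson, Mixing times of switch chains via high-dimensional
expansion, arXiv:2610.09506.

\bibitem{Rot} O.~S. Rothaus, Logarithmic Sobolev inequalities and the spectrum
of Schr\"odinger operators, \emph{J. Funct. Anal.} {\bf 42} (1981).

\bibitem{SY} J. Salez and P. Youssef, Intrinsic regularity in the discrete
log-Sobolev inequalities, preprint (2025).

\bibitem{TY} K. Tikhomirov and P. Youssef, Sharp Poincar\'e and log-Sobolev
inequalities for the switch chain on regular bipartite graphs, arXiv:2007.02729.

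\end{thebibliography}

\end{document}
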